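\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A direct proof of the uniform large deviation principle for Banach space valued stochastic differential equations}
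\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budhiraja, Dupuis and Salins proved that small noise stochastic differential equations in a separable Banach space satisfy a large deviation principle uniformly over bounded sets of initial conditions. We give a short proof that uses no variational formula, Laplace principle or tightness argument. Both Freidlin--Wentzell bounds follow from a single Gr\"onwall estimate and a change of measure. For the upper bound, the new measure is built from the rare event itself. The proof needs none of the original compactness assumptions. It also gives more: for all small $\e$, the bounds hold with neighborhoods of radius $O(\sqrt\e)$ and with no error in the exponent.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of Budhiraja, Dupuis and Salins \cite[Theorem 3.5]{BDS}. That theorem is a large deviation principle (LDP) for small noise stochastic differential equations in a Banach space, uniform over bounded sets of initial conditions. Such uniformity is what the Freidlin--Wentzell analysis of exit times \cite{FW} requires.

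For reaction diffusion equations, LDPs of this kind were proved in \cite{Sowers,CR} by approximation and exponential estimates. The variational method of \cite{BD,BDM} avoids those estimates, but in its original form it gives uniformity only over compact sets. The authors of \cite{BDS} reach bounded sets by passing to the double dual. There they prove a Laplace principle that is uniform over weak-$\star$ compact sets, convert it to an LDP, and contract back to the original equation.

The simplest earlier route that we know is the criterion of Salins \cite[Theorem 2.13]{Salins}, which remains the standard tool (see, e.g., \cite{ST,BFZ}). It reduces the uniform LDP to the uniform convergence in probability of controlled equations, and it needs no compactness. Its proof passes through the Bou\'e--Dupuis variational formula, a localization of the controls, an equicontinuous uniform Laplace principle, and a theorem showing that this principle is equivalent to the Freidlin--Wentzell bounds. Applying it also requires identifying and estimating the solutions of stochastic equations with random controls. Our proof has none of these steps.

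To describe it, let $E$ be a separable Banach space and consider
\begin{equation}\label{eq:sde}
dX^\e_x(t)=[AX^\e_x(t)+B(t,X^\e_x(t))]\,dt+\sqrt\e\,G(t,X^\e_x(t))\,dw(t),\qquad X^\e_x(0)=x\in E.
\end{equation}
Let $X^{0,u}_x$ solve the equation with $\sqrt\e\,dw$ replaced by $u(t)\,dt$. Let $I_x$ be the usual rate function and $\Phi_x(s)=\{I_x\le s\}$. We prove that for all small $\e$, uniformly for $x$, $I_x(\varphi)$ and $s$ in bounded sets,
\begin{equation}\label{eq:intro}
\Pro\big(|X^\e_x-\varphi|<K\sqrt\e\big)\ge\tfrac14e^{-I_x(\varphi)/\e},
\qquad
\Pro\big(\dist(X^\e_x,\Phi_x(s))\ge K\sqrt\e\big)\le e^{-s/\e}.
\end{equation}
Here distances are in the supremum norm and $K$ is a constant. The uniform LDP is an immediate consequence.

The argument is as follows. Under a measure that gives $w$ the drift $v$, Gr\"onwall's inequality shows that with probability at least $4/5$, either $X^\e_x$ is within $K\sqrt\e$ of $X^{0,\sqrt\e v}_x$ or $\sqrt\e v$ has large energy. A deterministic $v$ then gives the lower bound. Now suppose that the event $U$ in the upper bound had probability greater than $e^{-s/\e}$. Then some measure with density less than $e^{s/\e}$ would give $U$ probability at least $3/4$. The bound on the density forces the rescaled drift of this measure to have energy at most $s$ with probability at least $1/2$. So $X^\e_x$ is near $\Phi_x(s)$ with probability at least $1/2-1/5$, which leaves too little room for $U$.

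The ingredients have the following origins. The proof of the lower bound is the classical one, and the comparison with $X^{0,u}_x$ under a shifted measure goes back to Azencott \cite{Azencott}. The drift attached to a density is F\"ollmer's drift \cite{Follmer}. It is used to prove Gaussian inequalities in \cite{Lehec,EL}, and a time change of the martingale of conditional probabilities plays a similar role in \cite{Eldan}. A change of measure combined with entropy and compactness gives large deviation upper bounds in, for instance, \cite{CD}. Working with the stochastic convolution is an idea of \cite{Sowers}, our truncation is that of \cite[Section 5]{BDS}, and the invertibility of piecewise constant shifts is used in \cite{BD}.

For $\sqrt\e$ times a Gaussian vector, \eqref{eq:intro} follows from the Cameron--Martin formula and Borell's inequality \cite{Borell}. A nonasymptotic upper bound with a fixed radius, and with $s/2$ in place of $s$ in the exponent, is derived from the variational formula in \cite[Section 2]{BFZ}. We have not found \eqref{eq:intro} for multiplicative noise, or the argument above for the upper bound, in the literature.

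Section \ref{S:assumptions} lists the assumptions and Section \ref{S:results} states the results. Section \ref{S:proof} deduces the LDP from one key estimate. Section \ref{S:wellposed} proves wellposedness and Section \ref{S:key} proves the key estimate. No result of \cite{BDS} or \cite{Salins} is used.

We use the following notation. Fix $T>0$ and a separable Hilbert space $H$. Let $\cC\doteq C([0,T]:E)$, and for $\varphi\in\cC$ let $|\varphi|_t\doteq\sup_{r\le t}|\varphi(r)|_E$ and $|\varphi|\doteq|\varphi|_T$. The norm of $L^2([0,T]:H)$ is written $\|\cdot\|$, and $\cS^N\doteq\{u:\|u\|^2\le N\}$.

\section{Assumptions}\label{S:assumptions}

Let $w$ be an $H$-cylindrical Brownian motion on a filtered probability space $(\Omega,\cF,\Pro,\{\cF_t\})$ satisfying the usual conditions. Let $\beta=(\beta_i)$ be its coordinates in an orthonormal basis $(e_i)$ of $H$, and let $\{\cG_t\}$ be the augmented filtration generated by $\beta$. Unless specified otherwise, a \emph{process} is $E$-valued, continuous and $\{\cF_t\}$-adapted.

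\begin{assumption}\label{A:S}
The operator $A$ generates a $C_0$-semigroup $\{S(t)\}$ on $E$.
\end{assumption}

\begin{assumption}\label{A:M}
For every $\Psi\in\cC$ the equation $y(t)=\int_0^tS(t-r)B(r,y(r)+\Psi(r))\,dr$ has a unique solution $y\in\cC$. The map $\cM(\Psi)\doteq y+\Psi$ satisfies the following for all $t\in[0,T]$.
\begin{enumerate}[(a)]
\item $|\cM(\Psi)|_t\le\gamma(|\Psi|_t)$ for a nondecreasing function $\gamma:[0,\infty)\to[0,\infty)$.
\item For each $R<\infty$ there is $C_R<\infty$ such that $|\cM(\Psi)-\cM(\Psi')|_t\le C_R|\Psi-\Psi'|_t$ whenever $|\Psi|,|\Psi'|\le R$.
\end{enumerate}
\end{assumption}

By (b), $\cM$ is continuous and the restriction of $\cM(\Psi)$ to $[0,t]$ depends only on that of $\Psi$. In particular $\cM$ preserves adaptedness.

The coefficient $G(r,y)$ takes values in $\mathscr L(H,E_2)$, where $E_2\supset E$ is a Banach space such that $S(t)$ extends to a bounded operator $E_2\to E$ for $t>0$. For $x^\star\in E^\star$ and $r<t$ put
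\[
h_{t,x^\star}(r,y)\doteq[S(t-r)G(r,y)]^\star x^\star\in H.
\]
As is implicit in \cite{BDS}, this function of $(r,y)$ is taken to be Borel measurable. The convolutions of $S(\cdot)G(\cdot,\varphi)$ with $dw$ and with $u\,dr$ are defined weakly, by
\begin{equation}\label{eq:ZL}
\begin{split}
\langle Z(\varphi)(t),x^\star\rangle&=\int_0^t\langle h_{t,x^\star}(r,\varphi(r)),dw(r)\rangle_H,\\
\langle(\cL(\varphi)u)(t),x^\star\rangle&=\int_0^t\langle h_{t,x^\star}(r,\varphi(r)),u(r)\rangle_H\,dr.
\end{split}
\end{equation}

\begin{assumption}\label{A:G}
There are $p\ge2$, $C\in(0,\infty)$ and a nondecreasing $g:[0,\infty)\to[0,\infty)$ with $g(\gamma(z))\le C(1+z)$ such that the following hold for all $t\in[0,T]$.
\begin{enumerate}[(a)]
\item If $\varphi$ is a process with $\E\,g(|\varphi|)^p<\infty$, then $Z(\varphi)$ is a well-defined process and
\[
\E|Z(\varphi)|_t^p\le C\,\E\int_0^tg(|\varphi(r)|_E)^p\,dr.
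\]
\item If $\varphi,\psi$ are bounded processes, then
\[
\E|Z(\varphi)-Z(\psi)|_t^p\le C\,\E\int_0^t|\varphi(r)-\psi(r)|_E^p\,dr.
\]
\end{enumerate}
\end{assumption}

\begin{remark}
Assumptions 2.4, 2.5 and 2.8 of \cite{BDS} imply ours, with $g=\gamma^{-1}$. We have dropped the compactness of $S(t)$, the $L^p$-continuity condition 2.5(d), the tightness condition 2.8(c), and the conditions 2.8(d)--(f) on $\cL$. The next lemma recovers what we need of the last three. Under the hypotheses of \cite{BDS} its conclusions are assumed, and its proof can be skipped.
\end{remark}

\begin{lemma}\label{lem:L}
For $\varphi\in\cC$, the operator $\cL(\varphi):L^2([0,T]:H)\to\cC$ is well defined and compact. For $\varphi,\psi\in\cC$,
\begin{align*}
|\cL(\varphi)u|_t^p&\le C\|u\|^p\int_0^tg(|\varphi(r)|_E)^p\,dr,\\
|\cL(\varphi)u-\cL(\psi)u|_t^p&\le C\|u\|^p\int_0^t|\varphi(r)-\psi(r)|_E^p\,dr.
\end{align*}
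\end{lemma}

\begin{proof}
For $\zeta\in L^2(\Omega:\cC)$ let $J_\zeta u\doteq\E[\zeta\int_0^T\langle u,dw\rangle_H]\in\cC$. Then $|J_\zeta u|_t\le\|u\|(\E|\zeta|_t^2)^{1/2}$. By \eqref{eq:ZL} and the It\^o isometry, $\cL(\varphi)=J_{Z(\varphi)}$, so the two estimates follow from Assumption \ref{A:G}. Simple random variables $\zeta$ are dense in $L^2(\Omega:\cC)$ and give operators $J_\zeta$ of finite rank. Hence $\cL(\varphi)$ is compact.
\end{proof}

\section{Main Results}\label{S:results}

Assumptions \ref{A:S}--\ref{A:G} are in force from now on.

\begin{definition}
A \emph{mild solution} of \eqref{eq:sde} is a process $X$ with $\E\,g(|X|)^p<\infty$ and $X=\cM(S(\cdot)x+\sqrt\e Z(X))$.
\end{definition}

\begin{theorem}\label{thm:wellposed}
For $x\in E$ and $\e>0$, equation \eqref{eq:sde} has a unique mild solution $X^\e_x$, and it is $\{\cG_t\}$-adapted. For $u\in L^2([0,T]:H)$ there is a unique $X^{0,u}_x\in\cC$ with $X^{0,u}_x=\cM(S(\cdot)x+\cL(X^{0,u}_x)u)$.
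\end{theorem}

For $x\in E$ and $\varphi\in\cC$ define, with $\inf\emptyset=\infty$,
\begin{equation}\label{eq:rate}
I_x(\varphi)\doteq\inf\big\{\tfrac12\|u\|^2:X^{0,u}_x=\varphi\big\},\qquad
\Phi_x(s)\doteq\{\varphi\in\cC:I_x(\varphi)\le s\}.
\end{equation}
The following statement contains \cite[Theorem 3.5]{BDS}.

\begin{theorem}\label{thm:LDP}
Each $I_x$ has compact level sets. For every bounded $E_0\subset E$ and all $\delta,s_0\in(0,\infty)$,
\begin{align}
\liminf_{\e\to0}\inf_{x\in E_0}\inf_{\varphi\in\Phi_x(s_0)}\Big\{\e\log\Pro\big(|X^\e_x-\varphi|<\delta\big)+I_x(\varphi)\Big\}&\ge0,\label{eq:LDPlower}\\
\limsup_{\e\to0}\sup_{x\in E_0}\sup_{s\le s_0}\Big\{\e\log\Pro\big(\dist(X^\e_x,\Phi_x(s))\ge\delta\big)+s\Big\}&\le0.\label{eq:LDPupper}
\end{align}
\end{theorem}

We prove the two bounds in the following stronger form.

\begin{theorem}\label{thm:finite}
For every bounded $E_0\subset E$ and $s_0\in(0,\infty)$ there are $K,\e_0\in(0,\infty)$ such that for all $x\in E_0$, $\e\in(0,\e_0]$, $\varphi\in\Phi_x(s_0)$ and $s\le s_0$,
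\begin{align}
\Pro\big(|X^\e_x-\varphi|<K\sqrt\e\big)&\ge\tfrac14e^{-I_x(\varphi)/\e},\label{eq:lower}\\
\Pro\big(\dist(X^\e_x,\Phi_x(s))\ge K\sqrt\e\big)&\le e^{-s/\e}.\label{eq:upper}
\end{align}
\end{theorem}

The radius cannot be $o(\sqrt\e)$: take $X^\e_0=\sqrt\e\beta_1$ and $\varphi=0$ in \eqref{eq:lower}.

\section{Proof of Theorem \ref{thm:LDP}}\label{S:proof}

For an $H$-valued $\{\cG_t\}$-progressive $v$ with $\E\|v\|^2<\infty$, put
\[
D^v_t\doteq\exp\Big(\int_0^t\langle v,dw\rangle_H-\frac12\int_0^t|v|_H^2\,dr\Big).
\]
Let $\cV$ be the set of such $v$ with $\E D^v_T=1$. For $v\in\cV$ let $d\Q^v\doteq D^v_T\,d\Pro$. This measure is equivalent to $\Pro$. We use three textbook facts.

\begin{enumerate}[(i)]
\item \emph{Girsanov's theorem} \cite[Theorem 10.14]{DZ}. Under $\Q^v$, $\tilde w\doteq w-\int_0^\cdot v\,dr$ is a cylindrical Brownian motion. Thus $m_t\doteq\int_0^t\langle v,d\tilde w\rangle_H$ is a continuous local $\Q^v$-martingale, and
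\begin{equation}\label{eq:logD}
\log D^v_t=m_t+\tfrac12\langle m\rangle_t,\qquad\langle m\rangle_t=\int_0^t|v|_H^2\,dr.
\end{equation}
\item \emph{It\^o's representation} \cite[Section V.3]{RY}. Every square integrable $\cG_T$-measurable $D$ equals $\E D+\int_0^T\langle f,dw\rangle_H$ for a $\{\cG_t\}$-progressive $f$ with $\E\|f\|^2<\infty$. (For infinite dimensional $H$, condition on $\beta_1,\dots,\beta_n$ and let $n\to\infty$, using the It\^o isometry.)
\item \emph{Time change} \cite[Theorem V.1.7]{RY}. A continuous local martingale $m$ with $m_0=0$ satisfies $m_t=W(\langle m\rangle_t)$ for a standard Brownian motion $W$ on an extension of the probability space.
\end{enumerate}

The next two results are proved in Section \ref{S:key}.

\begin{lemma}\label{lem:level}
The infimum in \eqref{eq:rate} is attained whenever it is finite, and every $\Phi_x(s)$ is compact.
\end{lemma}

\begin{proposition}\label{prop:key}
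For every bounded $E_0\subset E$ and $s_0\in(0,\infty)$ there are $K,\e_0\in(0,\infty)$ with the following property. For all $x\in E_0$, $\e\in(0,\e_0]$ and $v\in\cV$, there is an event $\Xi$ with $\Q^v(\Xi)\ge4/5$ such that
\[
|X^\e_x-X^{0,\sqrt\e v}_x|<K\sqrt\e\quad\text{on }\ \Xi\cap\{\e\|v\|^2\le2s_0\}.
\]
\end{proposition}

Here $X^{0,\sqrt\e v}_x$ is the solution of the deterministic equation for the realized control $\sqrt\e v(\omega)$.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Take $K$ and $\e_0$ from Proposition \ref{prop:key}, and fix $x\in E_0$ and $\e\le\e_0$.

\emph{Lower bound.} Let $\varphi\in\Phi_x(s_0)$. Choose $u$ with $X^{0,u}_x=\varphi$ and $\frac12\|u\|^2=I_x(\varphi)$, and let $v\doteq u/\sqrt\e$. Under $\Q^v$ the variable $m_T$ is centered Gaussian, so $\Xi'\doteq\Xi\cap\{m_T\le0\}$ has $\Q^v(\Xi')\ge\frac45-\frac12>\frac14$. On $\Xi'$ we have $|X^\e_x-\varphi|<K\sqrt\e$ and, by \eqref{eq:logD}, $D^v_T\le e^{I_x(\varphi)/\e}$. Hence $\Pro(\Xi')\ge e^{-I_x(\varphi)/\e}\Q^v(\Xi')$, which gives \eqref{eq:lower}.

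\emph{Upper bound.} The case $s\le0$ is trivial, so let $0<s\le s_0$. Suppose that the event
\[
U\doteq\{\dist(X^\e_x,\Phi_x(s))\ge K\sqrt\e\}\in\cG_T
\]
has $\Pro(U)>e^{-s/\e}$. Put
\[
D\doteq\frac14+\frac34\,\frac{1_U}{\Pro(U)}.
\]
By (ii), $D_t\doteq\E[D\mid\cG_t]=1+\int_0^t\langle f,dw\rangle_H$, and almost surely
\[
\tfrac14\le D_t\le1/\Pro(U)<e^{s/\e}\quad\text{for all }t.
\]
Let $v(t)\doteq f(t)/D_t$. It\^o's formula for $\log D_t$ gives $D_t=D^v_t$. Therefore $v\in\cV$ and $\Q^v(U)\ge3/4$.

Write $m_t=W(\langle m\rangle_t)$ under $\Q^v$, as in (iii). If $\e\|v\|^2>2s$, then $\langle m\rangle_t=2s/\e$ for some $t$. At this time \eqref{eq:logD} gives
\[
W(2s/\e)=\log D_t-s/\e<0.
\]
Consequently $\Q^v(\e\|v\|^2>2s)\le1/2$. On $\Xi\cap\{\e\|v\|^2\le2s\}$, the path $X^{0,\sqrt\e v}_x$ belongs to $\Phi_x(s)$ and is at distance less than $K\sqrt\e$ from $X^\e_x$, so $U$ does not occur. It follows that
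\[
\tfrac34\le\Q^v(U)\le\Q^v(\Xi^c)+\Q^v(\e\|v\|^2>2s)\le\tfrac15+\tfrac12.
\]
This contradiction proves \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LDP}]
The level sets are compact by Lemma \ref{lem:level}. Once $\e\le\e_0$ and $K\sqrt\e\le\delta$, Theorem \ref{thm:finite} shows that the expression in braces is at least $-\e\log4$ in \eqref{eq:LDPlower} and at most $0$ in \eqref{eq:LDPupper}.
\end{proof}

\section{Wellposedness}\label{S:wellposed}

This section is a standard truncation argument, included to keep the paper self-contained. Fix a bounded $E_0\subset E$ and $x\in E_0$. For $R\in(0,\infty)$ let $\cT_R$ be the radial retraction of $E$ onto the closed ball of radius $R$, which is $2$-Lipschitz. Let $\cT_\infty$ be the identity. Applying $\cT_R$ pointwise in time, define
\[
F_R\psi\doteq\cM(S(\cdot)x+\cT_R\psi),\qquad\psi\in\cC.
\]
Since $\sup_{x\in E_0}|S(\cdot)x|<\infty$, there is a constant $a$, independent of $x\in E_0$ and of $R\le\infty$, such that
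\begin{equation}\label{eq:Fgrowth}
g(|F_R\psi|_t)\le a\,(1+\min\{|\psi|_t,R\}).
\end{equation}
For $R<\infty$ the map $F_R$ is bounded, and there is $\Lambda_R\in(0,\infty)$, independent of $x\in E_0$, such that
\begin{equation}\label{eq:FLip}
|F_R\psi-F_R\psi'|_t\le\Lambda_R|\psi-\psi'|_t.
\end{equation}

We treat both equations at once. Let either $\Gamma(\varphi)=\sqrt\e Z(\varphi)$ and $c=C\e^{p/2}$, or $\Gamma(\varphi)=\cL(\varphi)u$ and $c=C\|u\|^p$ with $u$ nonrandom. In both cases $\Gamma$ satisfies the two estimates of Assumption \ref{A:G} with $c$ in place of $C$, and it preserves $\{\cG_t\}$-adaptedness. Moreover $\Gamma$ is \emph{local}: if $\varphi=\varphi'$ on $[0,\tau]$ for a random time $\tau$, then almost surely $\Gamma(\varphi)=\Gamma(\varphi')$ on $[0,\tau]$. For $Z$, this follows by applying the local property of scalar It\^o integrals in \eqref{eq:ZL} to countably many $t$ and $x^\star$.

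\begin{lemma}\label{lem:trunc}
For each $R\in(0,\infty]$ there is a unique process $Y_R$ with $\E|Y_R|^p<\infty$ and
\begin{equation}\label{eq:Y}
Y_R=\Gamma(F_RY_R).
\end{equation}
It is $\{\cG_t\}$-adapted, and nonrandom if $\Gamma=\cL(\cdot)u$. The moment $\E|Y_R|^p$ is bounded uniformly for $x\in E_0$, $R\le\infty$ and $c$ in bounded sets. Finally, $Y_\infty=Y_R$ almost surely on $\{|Y_R|<R\}$.
\end{lemma}

\begin{proof}
Let $R<\infty$. By \eqref{eq:FLip}, for any processes $Y,Y'$,
\begin{equation}\label{eq:picard}
\E|\Gamma(F_RY)-\Gamma(F_RY')|_t^p\le c\Lambda_R^p\int_0^t\E|Y-Y'|_r^p\,dr.
\end{equation}
Hence the Picard iterates started at $0$ converge in $L^p(\Omega:\cC)$ to the unique solution of \eqref{eq:Y}. They are $\{\cG_t\}$-adapted, and nonrandom if $\Gamma=\cL(\cdot)u$. By \eqref{eq:Fgrowth},
\[
\E|Y_R|_t^p\le ca^p\int_0^t\E(1+|Y_R|_r)^p\,dr,
\]
and Gr\"onwall's inequality gives the uniform moment bound.

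Next let $Y$ solve \eqref{eq:Y} with $R$ replaced by some $R'\in(R,\infty]$, and let $\tau\doteq\inf\{t:|Y(t)|_E\ge R\}\wedge T$. Denote stopping at $\tau$ by a superscript. On $[0,\tau]$ we have $F_{R'}Y=F_RY^\tau$ and $F_RY_R=F_RY_R^\tau$. By locality,
\[
|Y^\tau-Y_R^\tau|_t\le|\Gamma(F_RY^\tau)-\Gamma(F_RY_R^\tau)|_t.
\]
Now \eqref{eq:picard} and Gr\"onwall's inequality give $Y=Y_R$ on $[0,\tau]$. On $\Omega_R\doteq\{|Y_R|<R\}$ this forces $\tau=T$, so $Y=Y_R$ there.

The moment bound gives $\Pro(\Omega_R)\to1$ as $R\to\infty$. So there is at most one solution for $R=\infty$, and the sequence $(Y_R)_{R\in\mathbb N}$ is almost surely eventually constant. Its limit $Y_\infty$ is $\{\cG_t\}$-adapted, nonrandom if the $Y_R$ are, and satisfies the moment bound by Fatou's lemma. For $R\in\mathbb N$, on $\Omega_R$ we have $F_\infty Y_\infty=F_RY_R$, and thus $\Gamma(F_\infty Y_\infty)=Y_R=Y_\infty$ by locality. Hence $Y_\infty$ solves \eqref{eq:Y} for $R=\infty$.
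\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wellposed}]
Both equations have the form $X=F_\infty(\Gamma(X))$. By \eqref{eq:Fgrowth} and the growth estimate for $\Gamma$, the maps $X\mapsto\Gamma(X)$ and $Y\mapsto F_\infty Y$ are inverse bijections between solutions of this equation with $\E\,g(|X|)^p<\infty$ and solutions of \eqref{eq:Y} for $R=\infty$ with $\E|Y|^p<\infty$. Now apply Lemma \ref{lem:trunc}.
\end{proof}

\section{Proof of Lemma \ref{lem:level} and Proposition \ref{prop:key}}\label{S:key}

Fix a bounded $E_0\subset E$ and $s_0\in(0,\infty)$. Write $Y^{0,u}_x$ for the path $Y_\infty$ associated with $\Gamma=\cL(\cdot)u$. By Lemma \ref{lem:trunc} we can fix $R<\infty$ such that
\begin{equation}\label{eq:R}
|Y^{0,u}_x|\le R-1\qquad\text{for all }x\in E_0,\ u\in\cS^{2s_0}.
\end{equation}
Put $F\doteq F_R$ and $\Lambda\doteq\Lambda_R$. For these $x$ and $u$ we have $X^{0,u}_x=FY^{0,u}_x$ and $Y^{0,u}_x=\cL(FY^{0,u}_x)u$.

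\subsection{A deterministic estimate}

A path that nearly solves the controlled equation is close to its solution.

\begin{lemma}\label{lem:stab}
There is $\kappa\in(0,\infty)$ such that for all $x\in E_0$, $u\in\cS^{2s_0}$ and $\psi\in\cC$,
\[
|\psi-Y^{0,u}_x|\le\kappa\,|\psi-\cL(F\psi)u|.
\]
\end{lemma}

\begin{proof}
Write $\psi-Y^{0,u}_x=[\psi-\cL(F\psi)u]+[\cL(F\psi)u-\cL(FY^{0,u}_x)u]$. By Lemma \ref{lem:L} and \eqref{eq:FLip},
\[
|\psi-Y^{0,u}_x|_t^p\le2^p|\psi-\cL(F\psi)u|^p+2^pC(2s_0)^{p/2}\Lambda^p\int_0^t|\psi-Y^{0,u}_x|_r^p\,dr.
\]
Gr\"onwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:level}]
Let $u_n\to u$ weakly in $\cS^{2s_0}$. Apply Lemma \ref{lem:stab} with the control $u_n$ and $\psi=Y^{0,u}_x$. Since $\cL(X^{0,u}_x)$ is compact,
\[
|X^{0,u}_x-X^{0,u_n}_x|\le\Lambda\kappa\,|\cL(X^{0,u}_x)(u-u_n)|\to0.
\]
Here $E_0$ and $s_0$ are arbitrary, so $u\mapsto X^{0,u}_x$ is continuous on every weakly compact ball $\cS^N$. A weak limit point of a minimizing sequence therefore attains the infimum in \eqref{eq:rate}. It follows that, for $s\ge0$, $\Phi_x(s)$ is the image of $\cS^{2s}$ and is compact.
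\end{proof}

\subsection{The stochastic convolution under a change of measure}

The difference $Z(\xi)-\cL(\xi)v$ is the stochastic convolution driven by $\tilde w$. So the next lemma is immediate from Girsanov's theorem if Assumption \ref{A:G}(a) holds on every filtered probability space. We have assumed it only on the given one, and so we include a proof.

\begin{lemma}\label{lem:shift}
Let $\xi$ be a $\{\cG_t\}$-adapted process with $g(|\xi|)\le b$ for a constant $b$. Then for every $v\in\cV$,
\[
\E\big[D^v_T\,|Z(\xi)-\cL(\xi)v|^p\big]\le CTb^p.
\]
\end{lemma}

\begin{proof}
First let $v=\sum_kv_k1_{(t_k,t_{k+1}]}$ be a step control, where $0=t_0<\dots<t_n=T$ and each $v_k$ is bounded and $\cG_{t_k}$-measurable. Such controls belong to $\cV$. Let $\tilde\beta$ be the coordinates of $\tilde w$. For $t\in(t_k,t_{k+1}]$,
\[
\beta_i(t)=\beta_i(t_k)+\tilde\beta_i(t)-\tilde\beta_i(t_k)+(t-t_k)\langle v_k,e_i\rangle_H.
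\]
By induction on $k$, the augmented filtration generated by $\tilde\beta$ is $\{\cG_t\}$. Hence $\xi=\Theta(\tilde\beta)$ almost surely, for a Borel map $\Theta$ into $\cC$ whose value at time $t$ is, Wiener-almost everywhere, a function of the path up to time $t$. Then $\xi'\doteq\Theta(\beta)$ is adapted, and the law of $(\xi',\beta)$ under $\Pro$ equals that of $(\xi,\tilde\beta)$ under $\Q^v$. By \eqref{eq:ZL},
\[
\big\langle(Z(\xi)-\cL(\xi)v)(t),x^\star\big\rangle=\int_0^t\langle h_{t,x^\star}(r,\xi(r)),d\tilde w(r)\rangle_H.
\]
The joint law of finitely many It\^o integrals is determined by the joint law of the integrands and the integrator. Also, the maps $\varphi\mapsto\langle\varphi(t),x^\star\rangle$ generate the Borel $\sigma$-field of $\cC$. So the law of $Z(\xi)-\cL(\xi)v$ under $\Q^v$ equals that of $Z(\xi')$ under $\Pro$. Assumption \ref{A:G}(a) applied to $\xi'$ gives the bound.

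For general $v\in\cV$, choose step controls $v^n$ with $\E\|v^n-v\|^2\to0$. Along a subsequence, $\|v^n-v\|\to0$ and $\int_0^T\langle v^n-v,dw\rangle_H\to0$ almost surely. Then $D^{v^n}_T\to D^v_T$ and $\cL(\xi)v^n\to\cL(\xi)v$ almost surely, and Fatou's lemma applies.
\end{proof}

\subsection{Completing the proof of Proposition \ref{prop:key}}

Let $b\doteq a(1+R)$, choose $\lambda>0$ with $CTb^p\lambda^{-p}\le1/5$, and put
\[
K\doteq\Lambda\kappa\lambda,\qquad\e_0\doteq(\kappa\lambda)^{-2}.
\]
Fix $x\in E_0$, $\e\le\e_0$ and $v\in\cV$. Let $Y_R$ solve \eqref{eq:Y} with $\Gamma=\sqrt\e Z$, and let $\xi\doteq FY_R$. Then $Y_R=\sqrt\e Z(\xi)$, and $g(|\xi|)\le b$ by \eqref{eq:Fgrowth}. By Lemma \ref{lem:shift} and Markov's inequality, the event
\[
\Xi\doteq\{|Z(\xi)-\cL(\xi)v|<\lambda\}
\]
has $\Q^v(\Xi)\ge4/5$. We remove from $\Xi$ the null set on which the identities of Lemma \ref{lem:trunc} fail.

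Fix $\omega\in\Xi$ such that $u\doteq\sqrt\e v(\omega)\in\cS^{2s_0}$. Lemma \ref{lem:stab} with $\psi=Y_R(\omega)$ gives
\[
|Y_R-Y^{0,u}_x|\le\kappa\sqrt\e\,|Z(\xi)-\cL(\xi)v|<\kappa\lambda\sqrt\e\le1.
\]
By \eqref{eq:R}, $|Y_R|<R$ at $\omega$. Hence $Y_\infty=Y_R$ and $X^\e_x=FY_R$ at $\omega$, and
\[
|X^\e_x-X^{0,u}_x|=|FY_R-FY^{0,u}_x|\le\Lambda|Y_R-Y^{0,u}_x|<K\sqrt\e.
\]
This proves the proposition. \qed

\end{document}
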